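\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cRp}{\:{}^\backprime\mathscr{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bTp}{\:{}^\backprime\mathbb{T}}
\newcommand{\con}{\mathrm{con}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Transverse slices and the Fourier autoequivalence]{Transverse slices and the Fourier autoequivalence of the nilpotent cone}
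\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Mautner proved that Fourier--Sato transform on a complex reductive Lie algebra, followed by restriction to the nilpotent cone, is an autoequivalence of the equivariant derived category of the cone, for every field of coefficients. We give a short direct proof. It rests on a formula for the stalk of a Fourier transform at a nilpotent element, obtained from an $\fsl_2$-triple, and it uses no perverse sheaves, parabolic induction, or cuspidal objects. The same argument applies to cyclically graded Lie algebras.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a field $\bF$ and a connected reductive group $G$ over $\C$, with Lie algebra $\fg$. Write $i: \cN \hookrightarrow \fg$ for the inclusion of the nilpotent cone, and $\bT$ for the Fourier--Sato transform on $\fg$. The main theorem of Achar and Mautner~\cite[Theorem~4.2]{am} says that the functor
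\[
\cR = i^* \bT i_*[\dim \cN - \dim \fg]: \cD_G(\cN,\bF) \to \cD_G(\cN,\bF)
\]
is an equivalence. They go on to deduce that for $GL_n$ it is a geometric form of Ringel duality. The purpose of this note is to give a simpler proof that $\cR$ is an equivalence, in the same generality.

The proof in~\cite{am}, which is the only one we know of, is an induction on semisimple rank combined with a d\'evissage of simple perverse sheaves into cuspidal and induced ones. It needs the $t$-exactness of parabolic induction and restriction, and their compatibility with $\bT$, $i^*$, and $i^!$; here Braden's hyperbolic localization theorem~\cite{bra} enters. It also needs a version with arbitrary coefficients of the theorem of Lusztig and Mirkovi\'c~\cite{lus:ft,mirk} that cuspidal perverse sheaves on a semisimple Lie algebra have nilpotent support.

We replace all of this by one observation, valid for every conic equivariant complex $M$ on $\fg$:
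\begin{equation}\label{eqn:key}
i^!M = 0 \quad\Longrightarrow\quad i^*\bT M = 0.
\end{equation}
The reason is as follows. To a nilpotent element $e$, the Jacobson--Morozov theorem attaches a parabolic subalgebra $\fp$ such that the affine space $e + \fp$ is transverse to the $G$-orbits and contracts to $e$. The stalk of $\bT M$ at $e$ is therefore the cohomology of $\bT M$ on $e + \fp$. But Fourier transform exchanges integration along $\fp$ with restriction to $\fp^\perp$, and $\fp^\perp$ consists of nilpotent elements. Given~\eqref{eqn:key}, the theorem follows from Fourier inversion.

The ingredients have a long history. The space $e + \fp$ is a thickening of the Slodowy slice, and its transversality and contracting action are classical~\cite{slo,gg}. The idea that Fourier transform relates such a slice to a nilpotent subalgebra comes from the theory of Kawanaka's generalized Gelfand--Graev characters~\cite{kaw}; see especially Lusztig~\cite[\S 2]{lus:us}. Sheaf-theoretic forms of it appear in work on Whittaker functionals by Li--Nadler--Yun~\cite[\S 5.2]{lny}, for regular $e$, and by Dhillon--F{\ae}rgeman~\cite{df}, for $D$-modules and general $e$. The localization triangle in the last step is already in~\cite{am}. What we add is the statement~\eqref{eqn:key} and its use to prove the theorem. No result of the works just named is assumed.

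Section~\ref{sect:prelim} lists the general facts about sheaves that we need. The stalk formula is proved in Section~\ref{sect:stalks}, and the theorem in Section~\ref{sect:autoequiv}. Section~\ref{sect:graded}, which is not needed for the theorem, extends it to graded Lie algebras.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sect:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%--------------------------------------------------------------------------
\subsection{Equivariant sheaves}
%--------------------------------------------------------------------------

We work with complex varieties in the classical topology, and all functors are derived. For an algebraic group $H$ acting on $X$, let $\cD_H(X,\bF)$ be the bounded constructible equivariant derived category~\cite{bl}, with Verdier duality $\D$. The inclusion of a point $x$ is denoted $\iota_x$.

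Forgetting equivariance commutes with the sheaf operations, and an equivariant object is zero if and only if its underlying complex is. We pass to the underlying complex without comment. Its pullbacks along the action map and the projection $H \times X \to X$ are isomorphic. This has the following familiar consequence.

\begin{lem}\label{lem:transverse}
Let $X$ be smooth, and let $s: S \hookrightarrow X$ be a smooth closed subvariety of codimension $d$ that is transverse to every $H$-orbit. Then $s^*N \cong s^!N[2d]$ for all $N \in \cD_H(X,\bF)$.
\end{lem}
\begin{proof}
Let $\alpha: H \times S \to X$ be the action map and $\pi: H \times S \to S$ the projection. Equivariance of $N$ gives $\alpha^*N \cong \pi^*s^*N$. Applying this to $\D N$ and dualizing gives $\alpha^!N \cong \pi^!s^!N$. By transversality, $\alpha$ is a submersion, so $\alpha^! \cong \alpha^*[2\dim H - 2d]$. Likewise $\pi^! \cong \pi^*[2\dim H]$. Hence $\pi^*s^*N \cong \pi^*s^!N[2d]$. Now restrict to $\{1\} \times S$.
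\end{proof}

%--------------------------------------------------------------------------
\subsection{Conic sheaves and contraction}
%--------------------------------------------------------------------------

For a representation $V$ of $H$, let $\cD_{H,\con}(V,\bF)$ be the category of \emph{conic} objects of $\cD_H(V,\bF)$: those whose cohomology sheaves are locally constant on $\C^\times v$ for every $v \in V$. It is a triangulated subcategory, stable under $\D$. We will need the standard contraction lemma in the following form.

\begin{lem}\label{lem:contract}
Let $W = \bigoplus_{m>0} W_m$ be a finite-dimensional graded vector space, and let $t \in \Rp$ act on $W_m$ by $t^m$. If $F$ is a bounded complex on $W$ whose cohomology sheaves are locally constant on the orbits, then $R\Gamma(W,F) \cong \iota_0^*F$.
\end{lem}
\begin{proof}
When $W = W_1$, this is~\cite[Proposition~3.7.5]{ks}, which holds with no constructibility assumption. In general, choose a norm on each $W_m$. The homeomorphisms $w \mapsto |w|^{1/m-1}w$, $0 \mapsto 0$ of the $W_m$ carry the given action to the scalar one.
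\end{proof}

%--------------------------------------------------------------------------
\subsection{Fourier--Sato transform}
%--------------------------------------------------------------------------

As in~\cite{am}, we write $\bT_V: \cD_{H,\con}(V,\bF) \to \cD_{H,\con}(V^*,\bF)$ for the transform of~\cite[\S 3.7]{ks}, shifted by $[\dim V]$. It commutes with forgetting equivariance. We use three of its formal properties~\cite[Theorem~3.7.9, Propositions~3.7.12 and~3.7.14]{ks}.
\begin{enumerate}
\item[(F1)] $\bT_V$ is an equivalence of triangulated categories. Its inverse is denoted $\bTp_V$.
\item[(F2)] $\D \circ \bTp_V \cong \bT_{V^*} \circ \D$.
\item[(F3)] If $k: U \hookrightarrow V$ is a linear subspace and $q: V^* \to U^*$ is the transpose of $k$, then for every conic complex $M$ on $V$,
\[
q_*\bT_V M \cong \bT_U(k^!M)[\dim V - \dim U].
\]
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
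\section{Stalks at nilpotent elements}
\label{sect:stalks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Identify $\fg^*$ with $\fg$ by any nondegenerate $G$-invariant bilinear form. Then $\bT = \bT_\fg$ and its inverse $\bTp$ become endofunctors of $\cD_{G,\con}(\fg,\bF)$.

Throughout this section, $e \in \cN$ is fixed. By the Jacobson--Morozov theorem~\cite[Chapter~3]{cm}, it belongs to an $\fsl_2$-triple $(e,h,f)$; if $e = 0$, take $h = f = 0$. Let $\fg = \bigoplus_{n \in \Z} \fg_n$ be the eigenspace decomposition of $\ad h$. Then $e \in \fg_2$, and the representation theory of $\fsl_2$ gives
\begin{equation}\label{eqn:sl2}
[\fg_{n-2}, e] = \fg_n \qquad\text{for $n \ge 1$.}
\end{equation}
Put
\[
\fp = \bigoplus_{n \le 0} \fg_n, \qquad \fu = \bigoplus_{n < 0} \fg_n, \qquad d = \dim \fu.
\]
As $\fu$ is the Lie algebra of the unipotent radical of a parabolic subgroup, we have $\fu \subset \cN$. Let $k: \fu \hookrightarrow \fg$ be the inclusion and $q: \fg \to \fu^*$ its transpose. The form pairs $\fg_n$ perfectly with $\fg_{-n}$ and trivially with the other eigenspaces, so $\ker q = \fp$.

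\begin{lem}\label{lem:slice}
For $N \in \cD_{G,\con}(\fg,\bF)$, we have $\iota_e^*N \cong \iota_{q(e)}^!\, q_*N[2d]$.
\end{lem}
\begin{proof}
Let $s: S \hookrightarrow \fg$ be the inclusion of the fiber $S = q^{-1}(q(e)) = e + \fp$. It has codimension $d$.

{\it Step 1. $S$ is transverse to every $G$-orbit.} Let $x = e + y$ with $y \in \fp$. We show by induction on $n$ that $\fg_n \subset [\fg,x] + \fp$. This is clear for $n \le 0$. For $n \ge 1$, \eqref{eqn:sl2} lets us write any element of $\fg_n$ as
\[
[z,e] = [z,x] - [z,y] \qquad\text{with $z \in \fg_{n-2}$.}
\]
The term $[z,y]$ lies in $\bigoplus_{m \le n-2}\fg_m$, to which the inductive hypothesis applies.

{\it Step 2. $\iota_e^*N \cong R\Gamma(S, s^*N)$.} For $t \in \Rp$, let $\gamma(t) = \exp(-(\log t)h) \in G$, and define an action of $\Rp$ on $\fg$ by
\[
t \cdot x = \Ad(\gamma(t))(t^2x).
\]
On $\fg_n$, the element $t$ acts by $t^{2-n}$. So the action fixes $e$ and has positive weights on $\fp$. By equivariance, a cohomology sheaf $\cH^j(N)$ has isomorphic pullbacks along the two maps $t \mapsto t \cdot x$ and $t \mapsto t^2x$. The second pullback is locally constant because $N$ is conic. Thus $\cH^j(N)$ is locally constant on the orbits of our action, and Lemma~\ref{lem:contract} applies to $S$, regarded as a vector space with origin $e$.

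Step~2, then Step~1 with Lemma~\ref{lem:transverse}, and finally base change give
\[
\iota_e^*N \cong R\Gamma(S,s^*N) \cong R\Gamma(S,s^!N)[2d] \cong \iota_{q(e)}^!\,q_*N[2d]. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:stalk}
For $M \in \cD_{G,\con}(\fg,\bF)$, we have
\[
\iota_e^*\,\bT M \cong \iota_{q(e)}^!\, \bT_\fu(k^!M)[\dim \fg + d].
\]
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:slice} to $N = \bT M$, and use~(F3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the autoequivalence}
\label{sect:autoequiv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $\Ad(\exp zh)e = \exp(2z)\,e$ for $z \in \C$, each nilpotent orbit is stable under $\C^\times$. Hence $i_*$ sends $\cD_G(\cN,\bF)$ into $\cD_{G,\con}(\fg,\bF)$, and, following~\cite{am}, we may define endofunctors of $\cD_G(\cN,\bF)$ by
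\[
\cR = i^*\bT i_*[\dim \cN - \dim \fg], \qquad
\cRp = i^!\bTp i_*[\dim \fg - \dim \cN].
\]

\begin{lem}\label{lem:vanish}
Let $M \in \cD_{G,\con}(\fg,\bF)$.
\begin{enumerate}
\item If $i^!M = 0$, then $i^*\bT M = 0$.\label{it:star}
\item If $i^*M = 0$, then $i^!\bTp M = 0$.\label{it:shriek}
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{it:star}~Let $e \in \cN$. The map $k: \fu \to \fg$ of Section~\ref{sect:stalks} factors through $i$, so $k^!M = 0$. By Proposition~\ref{prop:stalk}, the stalk of $\bT M$ at $e$ vanishes.

\eqref{it:shriek}~By~(F2), $\D(i^!\bTp M) \cong i^*\bT_{\fg^*}\D M$, where $\bT_{\fg^*}$ is the Fourier--Sato transform on $\fg$ for the transpose of the chosen form. Part~\eqref{it:star} holds for that form too, and $i^!\D M \cong \D i^*M = 0$.
\end{proof}

\begin{thm}[Achar--Mautner]\label{thm:main}
For every connected complex reductive group $G$ and every field $\bF$, the functors $\cR$ and $\cRp$ are mutually inverse autoequivalences of $\cD_G(\cN,\bF)$.
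\end{thm}
\begin{proof}
Let $M \in \cD_G(\cN,\bF)$. Put $A = \bTp i_*M$, and complete the adjunction map to a distinguished triangle
\[
i_*i^!A \to A \to A' \to.
\]
The object $A'$ is conic because the other two are, and $i^!A' = 0$. By Lemma~\ref{lem:vanish}\eqref{it:star}, $i^*\bT A' = 0$. So the natural map
\[
\cR\cRp M = i^*\bT i_*i^!A \longrightarrow i^*\bT A \cong i^*i_*M \cong M
\]
is an isomorphism.

Similarly, put $B = \bT i_*M$, and form a distinguished triangle
\[
B' \to B \to i_*i^*B \to.
\]
Here $B'$ is conic and $i^*B' = 0$, so $i^!\bTp B' = 0$ by Lemma~\ref{lem:vanish}\eqref{it:shriek}. So the natural map
\[
M \cong i^!i_*M \cong i^!\bTp B \longrightarrow i^!\bTp i_*i^*B = \cRp\cR M
\]
is an isomorphism as well.
\end{proof}

\begin{rmk}
The coefficient field played no role in the argument, but we did use $\fsl_2$-theory over $\C$. We make no claim about the \'etale variant, for groups in positive characteristic, mentioned in~\cite[Remark~2.1]{am}.
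\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extension to graded Lie algebras}
\label{sect:graded}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\theta$ be an automorphism of $G$ of finite order $r$. Let $\fg = \bigoplus_{a \in \Z/r} \fg^a$ be the resulting grading, and let $K$ be the identity component of $G^\theta$. Choose the form on $\fg$ to be $\theta$-invariant, so that it identifies $(\fg^a)^*$ with $\fg^{-a}$. Write $i_a$ for the inclusion of $\cN^a = \cN \cap \fg^a$ in $\fg^a$. The case $r = 2$ is that of symmetric pairs.

\begin{prop}\label{prop:graded}
For each $a \in \Z/r$, the functor
\[
i_{-a}^*\,\bT_{\fg^a}\, i_{a*}: \cD_K(\cN^a,\bF) \to \cD_K(\cN^{-a},\bF)
\]
is an equivalence, with inverse $i_a^!\bTp_{\fg^a}\, i_{-a*}$.
\end{prop}
\begin{proof}
By the graded Jacobson--Morozov theorem~\cite[\S 2.3]{ly}, any $e \in \cN^{-a}$ belongs to an $\fsl_2$-triple with $h \in \fg^0$. Then $\exp(\C h) \subset K$, so nilpotent $K$-orbits are $\C^\times$-stable and $\gamma(t) \in K$. The two gradings of $\fg$ are compatible, so~\eqref{eqn:sl2} gives $[\fg_{n-2} \cap \fg^0, e] = \fg_n \cap \fg^{-a}$ for $n \ge 1$.

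The proofs in Section~\ref{sect:stalks} now apply with $G$ replaced by $K$, with $\fp$ replaced by $\fp \cap \fg^{-a}$, and with $\fu$ replaced by $\fu \cap \fg^a \subset \cN^a$; the complex $M$ lives on $\fg^a$, and $N$ on $\fg^{-a}$. This proves the analogue of Lemma~\ref{lem:vanish}\eqref{it:star} for every $a$. Part~\eqref{it:shriek} follows by duality from part~\eqref{it:star} for $-a$, and the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\end{document}
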